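\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cone}{\mathbf{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[Non-cylindrical capillary graphs]{Tam's uniqueness theorem for capillary surfaces fails in dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tam proved that a capillary surface without gravity over an infinite planar strip is a piece of a round cylinder. We show that this is false over slabs of $\R^n$ for every $n\ge 9$ and every contact angle, perfect wetting included. More generally, we construct solutions of cubic growth over $D\times\R^8$ for any smooth cross-section $D$ on which the capillary problem has a smooth solution. The proof is by barriers, and its main tool is a strict supersolution of the Jacobi operator of the Bombieri--De Giorgi--Giusti graph.
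\end{abstract}

\maketitle

\section*{Introduction}

Given a domain $\Omega\subset\R^n$ with outer unit normal $\n$, the capillary problem without gravity asks for a function $u$ such that
\begin{equation}\label{CAP}\tag{CAP}
\dv Tu=H\quad\text{in }\Omega,\qquad Tu\cdot\n=\beta\quad\text{on }\de\Omega,
\qquad\text{where } Tu=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\,.
\end{equation}
Here $H$ is the mean curvature of the graph and $\beta=\cos\gamma$, with $\gamma$ the contact angle. On a bounded smooth domain two solutions differ by a constant, see \cite{FinnBook}. For $\gamma=0$, Giusti \cite{Giusti78} showed that this remains true even if the boundary condition is dropped.

The simplest unbounded model is the liquid between two parallel plates, that is,
\begin{equation}\label{slab}
\Omega=(-\cos\gamma,\cos\gamma)\times\R^{n-1},\qquad H=1,\qquad \beta=\cos\gamma,\qquad 0\le\gamma<\pi/2 .
\end{equation}
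With $u_0(x)=-\sqrt{1-x^2}$, one has the solutions
\begin{equation}\label{standard}
u(x,y)=\sqrt{1+|a|^2}\;u_0(x)+a\cdot y+b ,
\end{equation}
whose graphs are pieces of tilted round cylinders. For $n=2$ and $\gamma=0$, Finn conjectured that the equation alone has no other solutions. Wang \cite{Wang} and Collin \cite{Collin} found counterexamples. On the other hand, Tam \cite{Tam} proved that for $n=2$ the equation and the contact angle condition together do force \eqref{standard}. A simpler proof, and an account of these results, can be found in Hwang \cite{Hwang}.

Whether Tam's theorem holds in every dimension is the Bernstein problem for capillary graphs in a slab. Its counterpart for minimal graphs in a half-space was recently studied by Wang--Wei--Zhang \cite{WWZ} and by Edelen--Li--Zhu \cite{ELZ}. For the right angle and $H=0$, the entire minimal graph $\Gamma\subset\R^9$ of Bombieri, De Giorgi and Giusti \cite{BDG}, multiplied by an interval, is an obvious counterexample. No such product is available for other angles, and we know of no previous counterexample in any dimension.

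Here we answer the question in the negative. \emph{For every $n\ge9$ and every $\gamma\in[0,\pi/2)$, problem \eqref{CAP} with the data \eqref{slab} has classical solutions that are not of the form \eqref{standard}} (Corollary \ref{cor:slab}). Obtuse angles follow by changing the sign of $u$. The phenomenon does not depend on the cross-section: by Theorem \ref{thm:main} it occurs over $D\times\R^m$, $m\ge8$, whenever the problem on $D$ has a solution that is smooth up to the boundary. The dimensions $3\le n\le8$ are not treated here.

Our solutions are close to tubes with profile $u_0$ around a large dilation of $\Gamma$. The idea of placing a profile along $\Gamma$, and reducing to its Jacobi operator, is due to del Pino, Kowalczyk and Wei \cite{DKW}. The treatment of profiles without odd symmetry, by a constant shift and successive correctors, comes from del Pino, Pacard and Wei \cite{DPW}. Barriers around $\Gamma$ were used by Kamburov \cite{Kamburov} for a free boundary problem. See also \cite{DDW} for a recent construction of translating graphs.

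The difficulty is that the errors made by the tube decay slowly. If $r$ denotes the distance from the vertical axis, they contain a term of order $r^{-3}$ and a term of order $r^{-4}$. The latter is resonant with the positive Jacobi field of $\Gamma$, and we remove it by a logarithmic correction. The former is absorbed by the supersolution of Proposition \ref{prop:h}. We do not use the refined asymptotics of $\Gamma$ from \cite{DKW}. All that is needed is derived in Section \ref{sec:tools} from the original bounds of \cite{BDG} and a Liouville theorem of Edelen and Sz\'ekelyhidi \cite{ES}.

In Section \ref{sec:barriers} we build an ordered pair of barriers, and in Section \ref{sec:existence} we find a solution between them. For $\gamma=0$ the gradient is infinite on the walls. We therefore first obtain the contact angle as a weak normal trace, and then recover it pointwise by the weak Young's law of Leonardi and Saracco \cite{LS}.

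\section{Preliminaries}\label{sec:prel}

We consider $\Omega=D\times\R^m$, with points $(x,y)$, and data $H,\beta$ depending only on $x$. The vertical coordinate is $t$. The letters $c,C$ stand for positive constants that may change from line to line.

\begin{defin}\label{def:adm}
The data $(D,H,\beta)$ are \emph{admissible} in either of the following cases.
\begin{itemize}
\item[(a)] $D\subset\R^d$, $d\ge1$, is a bounded connected smooth open set, and some $u_0\in C^\infty(\overline D)$ satisfies $\dv Tu_0=H$ in $D$ and $Tu_0\cdot\n=\beta$ on $\de D$.
\item[(b)] $D=(-1,1)$, $H=1$, $\beta=1$. In this case $u_0=-\sqrt{1-x^2}$, up to a constant.
\end{itemize}
A solution of \eqref{CAP} is \emph{classical} if $u\in C^\infty(\overline\Omega)$ in case (a), and if $u\in C^\infty(\Omega)$ and $Tu\to\n$ at every point of $\de\Omega$ in case (b).
\end{defin}

The functions \eqref{standard} solve \eqref{CAP} for all admissible data. We now list the known results that we use.

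\begin{thm}[Gauss--Green formula, \cite{Anz,LS}]\label{thm:GG}
Let $G$ be a bounded Lipschitz domain and $X$ a bounded continuous vector field on $G$ with bounded divergence. There is a function $[X\cdot\n]$ on $\de G$, bounded by $\sup|X|$, such that
\[
\int_G\varphi\dv X+\int_G X\cdot D\varphi=\int_{\de G}\varphi\,[X\cdot\n]\qquad\forall\,\varphi\in BV(G).
\]
It equals $X\cdot\n$ where $X$ extends continuously to the boundary.
\end{thm}

\begin{thm}[Weak Young's law, \cite{LS}]\label{thm:young}
Let $G$ be a smooth open set and let $E\subset G$ satisfy $P(E;B)\le P(E';B)+\Lambda|E\triangle E'|$ for all small balls $B$ and all $E'\subset G$ with $E\triangle E'\subset\subset B$. Then every point of $\de G\cap\overline{\de E\cap G}$ belongs to the reduced boundary of $E$, and there the outer normals of $E$ and $G$ agree.
\end{thm}

\begin{thm}\label{thm:reg}
\begin{itemize}
\item[(i)] {\rm(\cite{Giaquinta,Giusti78})} If $H$ is smooth, bounded local minimizers of $\int\sqrt{1+|Dv|^2}+\int Hv$ in $BV$ are smooth. Locally bounded families of them are precompact in $C^\infty_{loc}$.
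\item[(ii)] {\rm(\cite{Gerhardt,SS})} Let $G$ be a bounded smooth domain and let $\Psi(z,v)$, $b(z)$ be smooth, with $\inf\de_v\Psi>0$ and $|b|<1$. Then the problem $\dv Tv=\Psi(\cdot,v)$, $Tv\cdot\n=b$ has a solution in $C^\infty(\overline G)$.
\item[(iii)] {\rm(\cite{Korevaar,SS})} Near a point $z_0\in\de G$, the gradient of this solution is bounded in terms of $G$, $\sup|v|$, and, in a fixed neighborhood of $z_0$, bounds for $\Psi$, $b$, their derivatives and $(1-|b|)^{-1}$. The estimate only uses $\de_v\Psi\ge0$.
\end{itemize}
\end{thm}

For $y=(y',y'')\in\R^4\times\R^4$ let $Q(y)=|y'|^2-|y''|^2$, and let $\cone=\{Q=0\}$ be the Simons cone. The bounds below are those provided by the subsolution and the supersolution of \cite{BDG}.

\begin{thm}[\cite{BDG}]\label{thm:BDG}
There is a smooth solution $F$ of $\dv TF=0$ in $\R^8$ which is $O(4)\times O(4)$-invariant, has the sign of $Q$, and satisfies
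\begin{equation}\label{BDG}
|Q(y)|\,|y|\le|F(y)|\le C\,|Q(y)|\,(1+|y|).
\end{equation}
\end{thm}

By \cite{HS}, each side of $\cone$ is foliated by the dilations of a smooth, connected, $O(4)\times O(4)$-invariant minimal hypersurface. We call these dilations \emph{leaves}.

\begin{thm}[\cite{ES}]\label{thm:ES}
Let $M\subset\R^9$ be a complete embedded minimal hypersurface lying on one side of $\cone\times\R$, with density at infinity less than twice that of $\cone\times\R$. Then $M=S\times\R$ for a leaf $S$.
\end{thm}

\section{Estimates on the minimal graph}\label{sec:tools}

Let $\Gamma$ be the graph of $F$, $\nu$ its upper unit normal, $A=-d\nu$, and $J=\Delta+|A|^2$ its Jacobi operator. Since $\nu_9>0$ and $J\nu_9=0$, the operator $J$ obeys the maximum principle on bounded domains.

Fix a smooth function $r\ge1$ of $y$, radial and nondecreasing, with $r=|y|$ for $|y|\ge2$. At $p=(y,t)\in\Gamma$ we set
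\[
\rho=\sqrt{r^2+t^2},\qquad \Theta=\frac{\rho}{r^3},\qquad z=\frac{(y,0)\cdot\nu}{r}.
\]
The sets $\Gamma\cap\{r\le R\}$ are compact, and $r^{-2}\le\Theta\le C$ by \eqref{BDG}. In this section $o(1)$ refers to $r\to\infty$.

\subsection{The geometry at infinity}

\begin{lem}\label{lem:blow}
Let $(y_i,t_i)\in\Gamma$ with $r_i=|y_i|\to\infty$. A subsequence of $\Gamma_i=r_i^{-1}(\Gamma-(0,t_i))$ converges to $\cone\times\R$, or to $S\times\R$ for a leaf $S$. Away from the axis $\{y=0\}$ the convergence is smooth and of multiplicity one.
\end{lem}

\begin{proof}
The subgraphs minimize the perimeter, so a subsequence converges to an invariant minimizing boundary $M$ containing a point with $|y|=1$, see \cite{GiustiBook}. The singular set of $M$ has dimension at most $1$, while orbits off the axis have dimension at least $3$. Hence $M$ is regular off the axis, and there the convergence is smooth with multiplicity one.

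We may assume $t_i/r_i^3\to\tau$. On $\Gamma_i$ we have $F(r_iy)=t_i+r_it$, so by \eqref{BDG}
\[
|Q(y)|\,|y|\le|\tau|\le C|Q(y)|\,|y|,\qquad \tau\, Q(y)\ge0\qquad\text{on }M.
\]
If $\tau=0$, then $M\subset\cone\times\R$, and equality holds because $(\cone\setminus\{0\})\times\R$ is connected. If $\tau\ne0$, then $M$ lies strictly on one side of $\cone\times\R$, and in particular it is smooth. Its tangent cones at infinity are minimizing boundaries contained in $\cone\times\R$. Thus its density at infinity is that of $\cone\times\R$, and Theorem \ref{thm:ES} applies.
\end{proof}

Arguing by contradiction, we draw three consequences. First, $\nu_9=o(1)$. Second, in the ball of center $p$ and radius $c\,r(p)$, $\Gamma$ is a graph over its tangent plane with scale-invariant bounds of all orders. In particular
\begin{equation}\label{curv}
|\nabla^jA|\le C_jr^{-1-j},\qquad |\nabla^jr|\le C_jr^{1-j},\qquad|\nabla^j\rho|\le C_j\,\rho\,r^{-j}.
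\end{equation}
Third, the limits are connected off the axis, so the Harnack inequality gives, for every $K$,
\begin{equation}\label{harnack}
\nu_9(\tilde p)\le C_K\,\nu_9(p)\qquad\text{if }\ |\tilde p-p|\le Kr(p)\ \text{ and }\ r(\tilde p)\ge r(p).
\end{equation}

\begin{lem}\label{lem:leaf}
On $\Gamma$ one has $r^2|A|^2\le6+6z^2+o(1)$.
\end{lem}

\begin{proof}
On $\cone$ we have $|y|^2|A|^2=6$. By Lemma \ref{lem:blow}, it suffices to prove $|A|^2\le 6+6(y\cdot\nu)^2$ at the points of a leaf where $|y|=1$. Consider a leaf in $\{Q>0\}$. Near $\{y''=0\}$ it is given by $|y'|=f(v)$, $v=|y''|$, with
\[
f''=3(1+f'^2)\Big(\frac1f-\frac{f'}v\Big),\qquad f(0)>0,\quad f'(0)=0,\quad f''(0)=\frac{3}{4f(0)} .
\]
Set $s=v/f$. We claim that
\begin{equation}\label{trap}
s^3<f'<s\qquad\text{for all }v>0 .
\end{equation}
The lower bound compares the leaf with the level sets of $|y'|^4-|y''|^4$, the function used in \cite{DP}.

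The claim holds for small $v$. As long as it holds, $f^4-v^4$ increases, so that $s<1$ and the solution continues. At a point where $f'=s$ we would have $(f'-s)'=-(1-s^2)/f<0$. At a point where $f'=s^3$ we would have $(f'-s^3)'=3(1-s^2)^2(1-s^4)/f>0$. Neither can be the first point where \eqref{trap} fails, and the claim follows.

Up to a common sign, the principal curvatures are $k_1$ and $-k_2$, three times each, and $3(k_2-k_1)$, where
\[
k_1=\frac1{f\sqrt{1+f'^2}},\qquad k_2=\frac{f'}{v\sqrt{1+f'^2}}.
\]
Write $k_1=k+e$ and $k_2=k-e$. At $|y|=1$, \eqref{trap} gives $0\le e\le kQ$. Moreover $1=|\nu|^2=k^2+e^2+2keQ$ and $|y\cdot\nu|=kQ+e\ge 2e$. Therefore
\[
|A|^2=6k^2+42e^2=6+36e^2-12keQ\le6+24e^2\le6+6(y\cdot\nu)^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cone}
On $\Gamma$ one has $|z|+\nu_9\le C\Theta$ and
\[
\big|\nabla^j(|A|^2-6r^{-2})\big|\le C_j\Theta r^{-2-j},\qquad |\tr A^3|\le C\Theta r^{-3},\qquad |\tr A^4-6r^{-4}|\le C\Theta r^{-4}.
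\]
\end{lem}

\begin{proof}
By \eqref{curv} we may assume that $\Theta(p)$ is small, and then $r(p)$ is large. By \eqref{BDG}, $\big||y'|-|y''|\big|\le|t|/|y|^2$ on $\Gamma$. After scaling by $1/r(p)$, a ball of fixed radius in $\Gamma$ around $p$ is thus within distance $C\Theta(p)$ of $\cone\times\R$.

By interpolation, this piece is the normal graph over $\cone\times\R$ of a function with small $C^3$ norm. Both hypersurfaces are minimal, so Schauder estimates bound every derivative of that function by $C_j\Theta(p)$ on a smaller ball. All the quantities in the statement vanish on $\cone\times\R$, whose nonzero principal curvatures are $\pm1/|y|$, three times each. The estimates follow.
\end{proof}

\subsection{The Jacobi operator}

Since $\Gamma$ is minimal, for $|y|>2$ we have
\[
|\nabla r|^2=1-z^2,\qquad \nabla r\cdot\nabla t=-z\nu_9,\qquad \Delta r^2=14+2\nu_9^2,\qquad \Delta\rho^2=16 .
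\]
It follows that
\begin{equation}\label{Jr}
Jr^{-a}=\big(a^2-5a-a\nu_9^2-a(a+2)z^2+r^2|A|^2\big)\,r^{-a-2}.
\end{equation}
We evaluate this identity and its derivative in $a$ at $a=2$. With Lemma \ref{lem:cone}, we obtain on all of $\Gamma$
\begin{equation}\label{Jlog}
Jr^{-2}=O(\Theta r^{-4}),\qquad J|A|^2=O(\Theta r^{-4}),\qquad J(r^{-2}\log r)=r^{-4}+O(\Theta r^{-3}).
\end{equation}
Next, let $2<a<3$ and $0\le b\le1$. We have $\Delta\rho^b\le8b\rho^{b-2}$ and $\nabla r\cdot\nabla\rho\ge-\nu_9$. Hence the product rule, \eqref{Jr} and Lemma \ref{lem:leaf} give
\begin{equation}\label{Jab}
J(r^{-a}\rho^b)\le\Big((a-2)(a-3)+8b\,\frac{r^2}{\rho^2}+o(1)\Big)\,r^{-a-2}\rho^b .
\end{equation}

\begin{lem}\label{lem:nu}
On $\Gamma$ one has $\nu_9\ge c\,r^{-2}$.
\end{lem}

\begin{proof}
By \eqref{BDG}, $F=0$ and $|\nabla F|\le Cr^2$ on $\cone$. Applying \eqref{harnack} with $\tilde p\in\cone\times\{0\}$, we get the bound in $\{\rho\le8r\}$.

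Let $\mathcal U=\{\rho>8r,\ r>R\}$. For $R$ large and $b\in\{1/6,1\}$, \eqref{Jab} gives $J(r^{-5/2}\rho^b)\le-\frac1{10}r^{-9/2}\rho^b$ in $\mathcal U$. By \eqref{Jlog} and $\Theta\le C$, the function
\[
\zeta=r^{-2}-\Lambda r^{-5/2}\rho^{1/6}=r^{-2}\big(1-\Lambda\Theta^{1/6}\big)
\]
then satisfies $J\zeta\ge0$ in $\mathcal U$ if $\Lambda$ is large. Choose $c$ with $\nu_9\ge c\,r^{-2}$ on $\Gamma\setminus\mathcal U$. For $\lambda>0$, the function $\nu_9-c\zeta+\lambda r^{-5/2}\rho$ is a supersolution in $\mathcal U$, and it is nonnegative on $\de\mathcal U$ and for large $r$. So it is nonnegative in $\mathcal U$. Letting $\lambda\to0$, we get the bound wherever $\Lambda\Theta^{1/6}\le1/2$.

Finally, let $p=(y,t)\in\Gamma$ with $|y|\ge2$, and let $K$ be a large constant. By \eqref{BDG}, $F$ takes the value $t$ at some $\tilde y$ with $|\tilde y|=K|y|$. At $\tilde p=(\tilde y,t)$ we have $\Theta\le CK^{-2}$, so the bound holds there. By \eqref{harnack} it holds at $p$.
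\end{proof}

We introduce the weight
\begin{equation}\label{mu}
\mu=r^{-14/5}\rho^{3/5}=r^{-1}\Theta^{3/5},\qquad\text{so that}\qquad r^{-11/5}\le\mu\le Cr^{-1},\quad \Theta r^{-1}\le C\mu .
\end{equation}

\begin{prop}\label{prop:h}
There is $h\in C^\infty(\Gamma)$ such that
\[
h\ge\mu,\qquad Jh\le-\mu r^{-2},\qquad |\nabla^jh|\le C_j\,\mu\,r^{-j}\quad(j\ge0).
\]
\end{prop}

\begin{proof}
Let $\Phi=\mu+100\,r^{-11/5}$. For $a=14/5$ and for $a=11/5$ we have $(a-2)(a-3)=-4/25$. By \eqref{Jab} there is $R$ such that, for $r\ge R$, we have $Jr^{-11/5}\le0$ and
\[
J\Phi\le\Big(-\frac4{25}+o(1)\Big)r^{-2}\Phi+\frac{24}5\,r^{-21/5}\le-\frac1{10}\,r^{-2}\Phi .
\]
It remains to correct $\Phi$ on a compact set. Take a smooth $\chi\ge0$, equal to $1$ on $\{r\le R\}$ and supported in $K=\{r\le2R\}$. For large $i$ let $h_i>0$ solve $Jh_i=-\chi$ in $\{r<i\}$ with zero boundary values, and let $M_i=\max_Kh_i$. By the maximum principle, $h_i\le CM_i\,r^{-11/5}$, and $h_i/\nu_9$ attains its maximum in $K$.

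Suppose that $M_i\to\infty$ along a subsequence. Then $h_i/M_i$ subconverges to a nonzero Jacobi field $h_*$ with $0\le h_*\le Cr^{-11/5}$, and $h_*/\nu_9$ attains its maximum. By the strong maximum principle $h_*$ is a multiple of $\nu_9$, which contradicts Lemma \ref{lem:nu}.

Hence $M_i$ is bounded, and in the limit we find $h_\infty$ with $Jh_\infty=-\chi$ and $0\le h_\infty\le Cr^{-11/5}$. Schauder estimates give $|\nabla^jh_\infty|\le C_jr^{-11/5-j}$. The function $h=10\Phi+\Lambda h_\infty$, with $\Lambda$ large, has the required properties.
\end{proof}

\section{Construction of the barriers}\label{sec:barriers}

From now on the data are admissible and $\Omega=D\times\R^8$. In case (b) we write $x=\sin\psi$. In that case, smoothness on $\overline D$ and all bounds on derivatives along $D$ refer to the variable $\psi\in[-\pi/2,\pi/2]$.

\subsection{Correctors on the cross-section}

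Let $\cL$ and $\cB$ be the linearizations at $u_0$ of $v\mapsto\dv Tv$ and $v\mapsto Tv\cdot\n$.

\begin{lem}\label{lem:cell}
Given smooth functions $f$ on $\overline D$ and $b$ on $\de D$, there is a smooth $\phi$ on $\overline D$ with
\[
\cL\phi+f=\frac1{|D|}\Big(\int_Df\,dx+\int_{\de D}b\Big)\quad\text{in }D,\qquad \cB\phi=b\quad\text{on }\de D .
\]
In case (b) it is understood that $b=0$ and that the boundary condition is omitted.
\end{lem}

\begin{proof}
In case (a) this is the conormal problem for a uniformly elliptic operator in divergence form, and the compatibility condition holds. In case (b), $\cL\phi=(\cos\psi)^{-1}(\cos^2\psi\,\phi_\psi)_\psi$. If $\bar f$ is the mean of $f$ with respect to $dx$, we take
\[
\phi_\psi=\frac{1}{\cos^{2}\psi}\int_{-\pi/2}^{\psi}(\bar f-f)\cos\theta\,d\theta .
\]
The integral vanishes to second order at both endpoints, so $\phi$ is smooth.
\end{proof}

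Set $\omega=(1+|\nabla u_0|^2)^{-1/2}$, and add a constant to $u_0$ so that $\int_D\omega u_0\,dx=0$. Lemma \ref{lem:cell} yields $\phi_1,\phi_2$ and a constant $c_2>0$ with
\[
\cL\phi_1+\omega u_0=0,\qquad \cL\phi_2+\omega=c_2,\qquad \cB\phi_1=\cB\phi_2=0 .
\]
For $v_\lambda=u_0+\lambda\phi_1$, let $N$ and $N_\de$ be the coefficients of $\lambda^2$ in the Taylor expansions of $\dv Tv_\lambda$ and of $Tv_\lambda\cdot\n$. Let $\omega_1$ be the coefficient of $\lambda$ in $(1+|\nabla v_\lambda|^2)^{-1/2}$. These functions are smooth; for case (b) see \eqref{psi} below. We choose $\phi_3$ and a constant $c_3$ with
\[
\cL\phi_3+36(N+\omega_1u_0)+6\,\omega u_0^3=c_3,\qquad \cB\phi_3=-36N_\de .
\]
Finally, in case (a) we take $\phi_4$ with $\cL\phi_4=c_2/2$ and $\cB\phi_4=c_4$, where $c_4$ is the positive constant required by compatibility. In case (b) we take $\phi_4=0$.

\subsection{Tubes around the dilated graph}

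Let $\Gamma_\e=\e^{-1}\Gamma$, which is the graph of $F_\e(y)=\e^{-1}F(\e y)$. For $|\sigma|\le\sqrt\e$ define
\[
\ell=\sigma h-\frac{c_3}{c_2}\,\e^2r^{-2}\log r\qquad\text{on }\Gamma,
\]
and define on $\overline D\times\Gamma_\e$
\begin{equation}\label{ansatz}
w_\sigma=u_0+\ell+v,\qquad v=\e^2|A|^2\phi_1+\e^2(J\ell)\,\phi_2+\e^4r^{-4}\phi_3+\sigma\e^2\mu r^{-2}\phi_4 .
\end{equation}
Here and below, for $p\in\Gamma_\e$, quantities defined on $\Gamma$ are evaluated at $\e p$. Constants do not depend on $\e$ or $\sigma$.

\begin{prop}\label{prop:barriers}
For small $\e$, the hypersurfaces $\{(x,\,p+w_\sigma(x,p)\nu):x\in D,\ p\in\Gamma_\e\}$ with $\sigma=\pm\sqrt\e$ are the graphs of two smooth functions $u^-<u^+$ on $\Omega$, and
\begin{equation}\label{subsuper}
\dv Tu^+\le H\le\dv Tu^-\quad\text{in }\Omega,\qquad Tu^-\cdot\n\le\beta\le Tu^+\cdot\n\quad\text{on }\de\Omega .
\end{equation}
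On bounded subsets of $\Omega$, the functions $u^\pm$ are bounded and of class $W^{1,1}$. The fields $Tu^\pm$ are continuous on $\overline\Omega$ and have bounded divergence.
\end{prop}

\begin{proof}
We write $w=w_\sigma$ and argue in four steps.

\smallskip
\noindent\emph{Step one: sizes.} Set
\[
\eta=\e/r,\qquad \delta=\sqrt\e\,\mu+\eta^2(1+\log r),\qquad E=\e\,\eta^2\mu .
\]
By \eqref{mu} we have $\delta^2+\eta\delta+\eta\Theta\le C\e\mu$. Therefore
\begin{equation}\label{errors}
\eta^2\le\delta,\qquad \eta^2\delta^2+\eta^3\delta+\eta^3\Theta\le CE .
\end{equation}
Let $A_\e=\e A$ be the shape operator of $\Gamma_\e$ and $\alpha=|A_\e|^2$. By \eqref{curv} and Proposition \ref{prop:h},
\[
\alpha=O(\eta^2),\qquad \ell=O(\delta),\qquad v=\alpha\phi_1+O(\eta^2\delta).
\]
These bounds persist under differentiation along $D$, and gain a factor $\eta$ for each derivative along $\Gamma_\e$. In particular $w$ is bounded. Denoting by $\nabla$ the derivative along $\Gamma_\e$, we also have
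\begin{equation}\label{gradw}
|\nabla w|\le C\eta\delta\le C\e^{3/2}r^{-2},\qquad|\nabla^2w|\le C\eta^2\delta .
\end{equation}

\smallskip
\noindent\emph{Step two: the tubes are ordered graphs.} In local Fermi coordinates $(y,t)=p+s\nu$, the hypersurface is the zero set of $U=w(x,p)-s$. By Lemma \ref{lem:nu} and \eqref{gradw},
\[
\de_tU=-\nu_9+O(|\nabla w|)<0
\]
for small $\e$. Thus, for fixed $x$, the horizontal projection of $p+w\nu$ is a local diffeomorphism from $\Gamma_\e$ to $\R^8$. It is proper because $w$ is bounded, hence it is a diffeomorphism. So the hypersurface is the graph of a function $u^\sigma$, smooth on $\overline D\times\R^8$. Since $\de_\sigma w=h+O(\eta^2\mu)>0$, we get $\de_\sigma u^\sigma=-\de_\sigma w/\de_tU>0$. Hence $u^-<u^+$.

\smallskip
\noindent\emph{Step three: the mean curvature.} Let $g_s$ be the metric of the parallel hypersurface at distance $s$, and $\Delta_s$ its Laplacian. Put $q(x,p,s)=|\nabla w|^2_{g_s}$ and $W=\sqrt{1+|w_x|^2+q}$. Taking the divergence of the normalized gradient of $U$, we find that, at $s=w$,
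\begin{multline}\label{MC}
\dv Tu^\sigma=\frac{W^2\Delta_xw-w_{xx}(w_x,w_x)}{W^3}
+\frac{\Delta_sw+\tr\big(A_\e(I-sA_\e)^{-1}\big)}{W}\\
-\frac{2w_x\cdot q_x+\langle\nabla w,\nabla q\rangle_{g_s}-\de_sq}{2W^3}.
\end{multline}
The component of $Tu^\sigma$ along $D$ is $w_x/W$.

In case (b) let $V=W\cos\psi=\big((1+q)\cos^2\psi+w_\psi^2\big)^{1/2}$, which is close to $1$. The first term of \eqref{MC}, and the expressions $1/W$, $w_xq_x/W^3$ and $w_x/W$, equal respectively
\begin{equation}\label{psi}
\frac{(1+q)(w_{\psi\psi}\cos\psi+w_\psi\sin\psi)}{V^3},\qquad\frac{\cos\psi}V,\qquad\frac{w_\psi q_\psi\cos\psi}{V^3},\qquad \frac{w_\psi}{V}.
\end{equation}
So in both cases the following Taylor expansions are uniform on $\overline D$.

We have $q=O(\eta^2\delta^2)$, and the same holds for its first derivatives. By \eqref{errors}, the last term of \eqref{MC} is $O(E)$. Since $\ell$ does not depend on $x$, the first term equals
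\[
H+\cL v+\alpha^2N+O(\eta^4\delta+q)=H+\cL v+\alpha^2N+O(E).
\]
For the second term, \eqref{curv}, \eqref{gradw} and $\tr A=0$ give
\begin{align*}
\Delta_sw&=\e^2\Delta\ell+\e^4\phi_1\Delta|A|^2+O(\eta^3\delta),\\
\tr\big(A_\e(I-wA_\e)^{-1}\big)&=(u_0+\ell+\alpha\phi_1)\,\alpha+w^2\tr A_\e^3+u_0^3\tr A_\e^4+O(\eta^3\delta).
\end{align*}
By Lemma \ref{lem:cone}, \eqref{Jlog} and \eqref{errors}, each of
\[
\e^4J|A|^2,\qquad \tr A_\e^3,\qquad \tr A_\e^4-6\eta^4,\qquad \alpha^2-36\eta^4
\]
is $O(E)$. The numerator of the second term is therefore $u_0\alpha+\e^2J\ell+6u_0^3\eta^4+O(E)$, while $1/W=\omega+\alpha\omega_1+O(\eta^2\delta)$. Collecting terms,
\begin{align*}
\dv Tu^\sigma-H={}&\alpha\,(\cL\phi_1+\omega u_0)+\e^2(J\ell)(\cL\phi_2+\omega)\\
&+\eta^4\big(\cL\phi_3+36(N+\omega_1u_0)+6\,\omega u_0^3\big)+\sigma\eta^2\mu\,\cL\phi_4+O(E)\\
={}&c_2\,\e^2J\ell+c_3\eta^4+\sigma\eta^2\mu\,\cL\phi_4+O(E)\\
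={}&\sigma\big(c_2\,\e^2Jh+\eta^2\mu\,\cL\phi_4\big)+O(E).
\end{align*}
In the last line we used \eqref{Jlog}. By Proposition \ref{prop:h}, the last bracket is at most $-\frac12c_2\eta^2\mu$. Since $E=\e\eta^2\mu$ and $\sigma=\pm\sqrt\e$, the first half of \eqref{subsuper} follows for small $\e$.

\smallskip
\noindent\emph{Step four: the contact angle.} In case (a), the same expansion gives on $\de\Omega$
\[
Tu^\sigma\cdot\n=\beta+\cB v+\alpha^2N_\de+O(E)=\beta+c_4\,\sigma\eta^2\mu+O(E).
\]
This proves the second half of \eqref{subsuper}. In case (b), $w_\psi/V=\pm1$ at $\psi=\pm\pi/2$, so $Tu^\sigma\cdot\n=1$ exactly.

The remaining assertions are clear in case (a). In case (b) they follow from \eqref{psi} and from the smoothness of $u^\sigma$ in $(\psi,y)$.
\end{proof}

\section{Existence of non-cylindrical solutions}\label{sec:existence}

We first solve the problem with the contact angle understood as a weak normal trace.

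\begin{prop}\label{prop:weak}
There is $u\in C^\infty(\Omega)$ with $u^-\le u\le u^+$ and
\begin{equation}\label{weak}
\int_\Omega Tu\cdot\nabla\varphi+\int_\Omega H\varphi=\int_{\de\Omega}\beta\varphi\qquad\forall\,\varphi\in C^1_c(\R^{d+8}).
\end{equation}
\end{prop}

\begin{proof}
Let $\xi=(Tu_0,0)$ and $\Omega_R=D\times B_R$. On the class $\mathcal K$ of functions $v\in BV(\Omega_{R+1})$ that equal $u^+$ outside $\Omega_R$, consider
\[
\cF(v)=\int_{\Omega_{R+1}}\sqrt{1+|Dv|^2}-\int_{\Omega_{R+1}}\xi\cdot Dv .
\]
Given $v\in\mathcal K$, put $\varphi=(v-u^+)_+$. Convexity, Theorem \ref{thm:GG} and \eqref{subsuper} give
\begin{align*}
\cF(u^++\varphi)-\cF(u^+)&\ge\int(Tu^+-\xi)\cdot D\varphi\\
&=\int(H-\dv Tu^+)\varphi+\int_{\de\Omega}(Tu^+\cdot\n-\beta)\varphi\ \ge\ 0 .
\end{align*}
Since $\cF(\min(v,u^+))+\cF(\max(v,u^+))\le\cF(v)+\cF(u^+)$, replacing $v$ by $\min(v,u^+)$ does not increase $\cF$. The same holds for $\max(v,u^-)$. Hence there is a minimizing sequence lying between $u^-$ and $u^+$.

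Along this sequence $\int\xi\cdot Dv$ is bounded, by Theorem \ref{thm:GG}, so the sequence is bounded in $BV$. As $\xi$ is continuous and $|\xi|\le1$, the functional $\cF$ is lower semicontinuous by Reshetnyak's theorem. We obtain a minimizer $u_R\in\mathcal K$ with $u^-\le u_R\le u^+$.

Because $\dv\xi=H$, Theorem \ref{thm:reg}(i) shows that $u_R$ is smooth in $\Omega_R$. The first variation of $\cF$ gives $\int_\Omega(Tu_R-\xi)\cdot\nabla\varphi=0$ for $\varphi\in C_c^1(\R^d\times B_R)$. A subsequence of $u_R$ converges in $C^\infty_{loc}(\Omega)$ as $R\to\infty$. By dominated convergence the limit satisfies the same identity for all $\varphi$, and this is \eqref{weak}.
\end{proof}

\begin{prop}\label{prop:classical}
The function $u$ is a classical solution of \eqref{CAP}.
\end{prop}

\begin{proof}
By \eqref{weak}, $\dv Tu=H$ and $[Tu\cdot\n]=\beta$ on $\de\Omega$. On a bounded smooth domain $G\subset\Omega$ the function $u$ is bounded. Integrating $\dv(u\,Tu)$ over the inner parallel sets of $G$, we see that $u\in W^{1,1}(G)$.

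\smallskip
\noindent\emph{Case (a).} Given $z_0\in\de\Omega$, choose $G$ coinciding with $\Omega$ near $z_0$, and let $b=[Tu\cdot\n]$ on $\de G$. Take smooth functions $b_i\to b$ in $L^1(\de G)$, with $|b_i|<1$ and with $b_i=\beta$ in a fixed neighborhood of $z_0$. Take a smooth nondecreasing surjection $g:\R\to\R$ that vanishes on $u(G)$. By Theorem \ref{thm:reg}(ii) we can solve
\[
\dv Tv_i=H+g(v_i)+v_i/i\quad\text{in }G,\qquad Tv_i\cdot\n=b_i\quad\text{on }\de G .
\]
The domain $G$ is a union of balls of a fixed radius. Comparison with hemispheres over these balls bounds $v_i$ uniformly, see \cite[Chapter 5]{FinnBook}. Since $g(v_i)(v_i-u)\ge0$, Theorem \ref{thm:GG} gives
\[
\int_G(Tv_i-Tu)\cdot\nabla(v_i-u)\le C\|b_i-b\|_{L^1}+C/i\ \longrightarrow\ 0 .
\]
Hence $\nabla v_i\to\nabla u$ almost everywhere along a subsequence. By Theorem \ref{thm:reg}(iii), $u$ is Lipschitz near $z_0$. There \eqref{weak} is a uniformly elliptic conormal problem with smooth data, so $u$ is smooth up to the boundary.

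\smallskip
\noindent\emph{Case (b).} Let $U\subset\Omega\times\R$ be the epigraph of $u$. The unit field
\[
X=\big(Tu,\,-(1+|\nabla u|^2)^{-1/2}\big)
\]
has divergence $1$, has normal trace $1$ on the walls, and is the outer normal of $U$ along the graph. Let $U'\subset\Omega\times\R$ have locally finite perimeter, with $U\triangle U'$ compactly contained in a ball $B$. Theorem \ref{thm:GG}, applied to $X$ and $\chi_U-\chi_{U'}$, gives
\[
P(U;B)\le P(U';B)+|U\triangle U'| .
\]
Intersecting a competitor with the convex set $\Omega\times\R$ does not increase its perimeter, so this inequality also holds for unconstrained competitors. Thus $\de U$ is of class $C^1$ near each point of its reduced boundary, see \cite{Maggi}. By Theorem \ref{thm:young}, every limit point of the graph on the walls is such a point, with normal $(\n,0)$. Since $u$ is bounded on bounded sets, $Tu\to\n$ at every point of $\de\Omega$.
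\end{proof}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $(D,H,\beta)$ be admissible. There are $L,\e_0>0$ such that, for $0<\e<\e_0$, problem \eqref{CAP} has a classical solution $u_\e$ in $D\times\R^8$ with
\begin{equation}\label{close}
\inf_{B_L(y)}F_\e-L\ \le\ u_\e(x,y)\ \le\ \sup_{B_L(y)}F_\e+L .
\end{equation}
This solution has cubic growth, and its graph is not a cylinder in any direction. For every $m\ge8$, problem \eqref{CAP} in $D\times\R^m$ has classical solutions that are not of the form \eqref{standard}.
\end{thm}

\begin{proof}
Let $L$ be a bound for $|w_\sigma|$ that does not depend on $\e$. Then $u^\pm$ satisfy \eqref{close}, and so does the solution given by Propositions \ref{prop:weak} and \ref{prop:classical}. Let $e\in\R^8$ with $Q(e)\ne0$. By \eqref{close} and \eqref{BDG}, for large $\lambda$ we have
\begin{equation}\label{cubic}
\frac{\e^2}2\le\frac{u_\e(x,\lambda e)}{\lambda^3\,Q(e)\,|e|}\le C\e^2 .
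\end{equation}
This proves the cubic growth and excludes \eqref{standard}.

Suppose the graph were invariant under the translations along a line. Since $D$ is bounded, there would be $a\ne0$ and $b$ with $u_\e(x,y+sa)=u_\e(x,y)+sb$ for all $s$. Choose $e$ and $s$ with $Q(e)>0>Q(e+sa)$. By \eqref{cubic}, $u_\e(x,\lambda e)-u_\e(x,\lambda e+\lambda sa)$ grows like $\lambda^3$, whereas it should equal $-\lambda sb$. This is a contradiction.

For $m>8$ we extend $u_\e$ so that it is constant in the additional variables.
\end{proof}

\begin{cor}\label{cor:slab}
For every $n\ge9$ and every $\gamma\in[0,\pi/2)$, problem \eqref{CAP} with the data \eqref{slab} has infinitely many classical solutions, distinct up to translations, whose graphs are not pieces of round cylinders.
\end{cor}

\begin{proof}
The data are admissible with $u_0=-\sqrt{1-x^2}$. They fall under case (a) if $\gamma>0$ and under case (b) if $\gamma=0$. Apply Theorem \ref{thm:main} with $m=n-1$. By \eqref{cubic}, $u_\e$ and $u_{\e'}$ are not translates of each other when $\e'/\e$ is small enough.
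\end{proof}

\end{document}
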